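\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfF}{\mathsf{F}}

\numberwithin{equation}{section}

\title[Model Spaces of Step Three or with Free Nilpotentization]{On Sub-Riemannian Model Spaces of Step Three or with Free Nilpotentization}
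\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 17B01}
\keywords{Sub-Riemannian model spaces, free nilpotent Lie groups, rigidity}

\begin{document}

\begin{abstract}
We classify the sub-Riemannian model spaces of step three in every rank, extending the rank three classification of Berge and Grong. For all ranks $n\geq 2$ and all steps $r$, we then decide whether the free nilpotent group $\sfF[n,r]$ is the nilpotentization of a model space other than itself. There is no such space exactly when $3\leq r\leq\min\{n,5\}$. For fixed rank and large step, these spaces depend on $n^{2r}$ parameters, up to a factor polynomial in~$r$.
\end{abstract}

\maketitle

\section{Introduction}

Euclidean spaces, spheres and hyperbolic spaces are the simply connected Riemannian manifolds whose isometries act transitively on orthonormal frames. In each dimension they share one tangent cone and are told apart by one number, the curvature. The condition on frames makes sense in sub-Riemannian geometry as well, where the tangent cone is a Carnot group called the \emph{nilpotentization}. Following Grong \cite{Gro}, a \emph{model space} is a connected, simply connected, bracket-generating sub-Riemannian manifold $(M,H,g)$ on which each linear isometry $H_x\to H_y$ is the restricted differential of a smooth isometry of $M$. Its rank and step are those of $H$. One would like to know which Carnot groups have curved counterparts among the model spaces, and how many.

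Grong \cite{Gro} proved that the model spaces of step two and rank $n$ form a one-parameter family, whose nilpotentization is the free nilpotent group $\sfF[n,2]$. In step three he found a Carnot group $\mathsf{C}_{n,3}$ with a two-parameter family $\mathsf{C}_{n,3}(a_1,a_2)$, which settles rank two. Berge and Grong \cite{BG} completed the case of step and rank three. Besides $\mathsf{C}_{3,3}(a_1,a_2)$, their list consists of a Carnot group $\mathsf{A}_{3,3}$, its curved counterparts with isometry algebras of type $\mathfrak{g}_2$, and the free group $\sfF[3,3]$, which has no curved counterpart. We know of no further classification of model spaces. Free step two structures with a different notion of constant curvature are treated in \cite{AMS}. Deformations of free nilpotent Lie algebras are constructed in \cite{BT}, but without the requirements on symmetry and nilpotentization made here.

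Let us call $\sfF[n,r]$ \emph{rigid} if every model space with nilpotentization $\sfF[n,r]$ is isometric to $\sfF[n,r]$. We prove the following.

\begin{theorem}\label{th:main}
Let $n\geq 2$ and $r\geq 1$.
\begin{enumerate}[\rm (a)]
\item For $n\geq4$, the model spaces of step three and rank $n$ are the spaces $\mathsf{C}_{n,3}(a_1,a_2)$, the free group $\sfF[n,3]$, and one more Carnot group $\mathsf{A}_{n,3}$, of dimension $\dim\sfF[n,3]-n$.
\item The group $\sfF[n,r]$ is rigid if and only if
\[3\leq r\leq\min\{n,5\}.\]
\item Structure constants identify the set of isometry classes of model spaces with nilpotentization $\sfF[n,r]$ with a subset of a vector space of dimension at most $n^{2r+2}$. There is a constant $C=C(n)$ such that, for all large $r$, this subset contains a linear subspace of dimension at least $n^{2r}/r^{C}$.
\end{enumerate}
\end{theorem}

Part (a) finishes the classification in step three, and shows that the $\mathfrak{g}_2$ examples have no analogue of step three in higher rank. Part (b) was known for $r\leq 2$ and for $(n,r)=(2,3)$, $(3,3)$. It shows that the rigidity found in \cite{BG} lasts for two more steps in high rank, and fails in every rank from step six on. Outside the rigid range we construct model spaces, but we do not list them all.

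The paper is organized in the following way. Section~\ref{sec:prelim} collects known facts on free Lie algebras. In Section~\ref{sec:models} we translate the problem into one about ideals, building on \cite{Gro}, and find the linear conditions satisfied by the structure constants. Part (a) is proved in Section~\ref{sec:three} by a reduction to rank three. Section~\ref{sec:exist} contains the constructions needed for (b) and (c), and Section~\ref{sec:rigid} proves rigidity in steps four and five.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free Lie Algebras and Trees}
Let $V=\R^n$, with orthonormal basis $e_1,\dots,e_n$. The words \emph{invariant} and \emph{equivariant} refer to $\Ort(n)$ unless another group is named. We regard $x\wedge y$ as the element $v\mapsto\langle x,v\rangle y-\langle y,v\rangle x$ of $\so(V)$. For a partition $\nu$ with $\ell(\nu)$ rows, $S_\nu$ is the Schur functor. Standard facts on representations of $\GL(V)$ and $\Ort(n)$ are used freely, see \cite{FH}. These include the Littlewood--Richardson and branching rules, and Weyl's theorem that invariant multilinear forms are combinations of products of inner products.

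Let $L=L(V)=\bigoplus_{j\geq1}L_j$ be the free Lie algebra on $V$. The tensor algebra acts on it by $v_1\cdots v_k\cdot u=\ad_{v_1}\cdots\ad_{v_k}u$. In terms of power sums, the character of $L_j$ is
\begin{equation}\label{eq:char}
\frac1j\sum_{d|j}\mu(d)\,p_d^{j/d},
\end{equation}
see \cite[Chapter 8]{Reu}. In particular, $L_3=S_{21}V$ and $L_4=S_{31}V\oplus S_{211}V$.

Let $D=D(V)=\bigoplus_{N\geq2}D_N$ be spanned by bilinear symbols $(a,b)$, $a,b\in L$, subject to $(a,b)=(b,a)$ and $([a,b],c)=(a,[b,c])$. This is the space of cyclic Lie words, familiar from work of Drinfeld and Kontsevich. The space $D_N$ is spanned by trivalent trees with $N$ leaves labelled by vectors. Taking a leaf $l$ with label $v_l$ as the root, we write a tree as $T=(v_l,T_l)$ with $T_l\in L_{N-1}$. For $\xi\in V^*$, put $\partial_\xi T=\sum_l\xi(v_l)T_l$, and abbreviate $\partial_y=\partial_{\langle y,\cdot\rangle}$. By \cite[Theorem 1]{Lev}, the sequence
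\begin{equation}\label{eq:exact}
0\longrightarrow D_N\xrightarrow{\ \sum e_i\otimes\partial_{e_i}\ }V\otimes L_{N-1}\xrightarrow{\ [\cdot,\cdot]\ }L_N\longrightarrow0
\end{equation}
is exact. Directly from the definition, we also have
\begin{equation}\label{eq:euler}
(e_i,\partial_{e_i}T)=kT\qquad\text{if $T$ has degree $k$ in $e_i$.}
\end{equation}

Fix decompositions of the functors $D_N$ into Schur functors, and let $m_\nu$ be the multiplicity of $S_\nu$ in $D_{|\nu|}$. From \eqref{eq:char} and \eqref{eq:exact} one gets the well-known list (compare \cite{MSS})
\begin{equation}\label{eq:list}
\begin{gathered}
D_2=S_2,\quad D_3=S_{111},\quad D_4=S_{22},\quad D_5=S_{311},\quad D_6=S_{42}\oplus S_{222}\oplus S_{3111},\\
D_7=S_{511}\oplus S_{421}\oplus S_{331}\oplus S_{3211}\oplus S_{22111}.
\end{gathered}
\end{equation}
If $y$ is a new variable, then $u\mapsto(y,u)$ identifies $L_{N-1}(V)$ with the part of $D_N(V\oplus\R y)$ that is linear in $y$. Under this identification, $\partial_\xi$ is the derivation induced by $v\mapsto\xi(v)y$. Writing $S'_\nu V$ for the part of $S_\nu(V\oplus\R y)$ linear in $y$, we obtain
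\begin{equation}\label{eq:prime}
L_{N-1}=\bigoplus_{|\nu|=N}(S'_\nu V)^{\oplus m_\nu},\qquad S'_\nu V=\bigoplus_\mu S_\mu V,\qquad\partial_\xi(S_\nu V)\subseteq S'_\nu V,
\end{equation}
where $\mu$ runs over the partitions obtained by removing a box from $\nu$.

\begin{lemma}\label{lem:onto}
The map $V^*\otimes S_\nu V\to S'_\nu V$, $\xi\otimes T\mapsto\partial_\xi T$, is surjective if $\ell(\nu)\leq n$ and bijective if $\ell(\nu)=n$.
\end{lemma}
\begin{proof}
If $\ell(\nu)\leq n$, then $S_\nu V$ contains the highest weight vector of $S_\nu(V\oplus\R y)$. This vector generates the module under lowering operators, which gives surjectivity. If $\ell(\nu)=n$, the two sides are isomorphic by Pieri's rule.
\end{proof}

\subsection{Multilinear Elements and Multiplicities}
Let $x,y_0,\dots,y_d$ be orthonormal, with $d\geq1$. We call an element of $D$ \emph{multilinear} if it is a combination of trees in which each $y_i$ labels one leaf and $x$ labels all the others. Let $\mathcal T_d$ be the space of multilinear elements without $x$, and let $t_i$ be the operator that replaces $y_i$ by $[x,y_i]$. The space of multilinear elements is
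\begin{equation}\label{eq:poly}
\R[t_0,\dots,t_d]/(t_0+\dots+t_d)\otimes\mathcal T_d .
\end{equation}
To see this, take $y_0$ as the root and use that the elements $\ad_x^ky_i$ generate a free Lie algebra freely, by Lazard elimination \cite{Reu}.

\begin{lemma}\label{lem:mult}
Let $k\geq2$. Then $m_{(k,2)}=1$ for even $k$, $m_{(k,1,1)}=1$ for odd $k$, and $m_{(k,2,1)}=\lfloor(k-1)/3\rfloor$. Moreover,
\[\sum_{k\geq2}m_{(k,2,2)}q^k=\frac{q^2+q^6}{(1-q^2)^2(1-q^3)},\qquad\sum_{k\geq3}m_{(k,3,1)}q^k=\frac{q^3}{(1-q)(1-q^2)^2}.\]
\end{lemma}
\begin{proof}
Let $b_\mu(k)$ be the multiplicity of $S_\mu Y$ in the part of $D(\R x\oplus Y)$ of degree $k$ in $x$, and put $b_\mu=\sum b_\mu(k)q^k$. For $|\mu|\leq1$ we have $b_\mu(k)=0$ when $|\mu|+k\geq3$. For $|\mu|=d+1\geq2$, the series $b_\mu$ is the graded multiplicity of the Specht module $[\mu]$ in \eqref{eq:poly}. By \eqref{eq:list}, the modules $\mathcal T_1,\mathcal T_2,\mathcal T_3$ are $[2]$, $[111]$, $[22]$. We have $[22]\otimes[22]=[4]+[22]+[1111]$ and $[22]\otimes[31]=[31]+[211]$. The graded multiplicities in the polynomial ring thus give
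\begin{gather*}
b_2=\frac1{1-q^2},\qquad b_{11}=\frac q{1-q^2},\qquad b_3=\frac{q^3}{(1-q^2)(1-q^3)},\\
b_{21}=\frac q{(1-q)(1-q^3)},\quad b_{22}=\frac{1+q^4}{(1-q^2)^2(1-q^3)},\quad b_{31}=\frac q{(1-q)(1-q^2)^2}.
\end{gather*}
Expanding the Jacobi--Trudi determinant along its first row, we get $m_{(k,2)}=b_2(k)$, $m_{(k,1,1)}=b_{11}(k)$ and
\begin{align*}
m_{(k,2,1)}&=b_{21}(k)-b_2(k+1)-b_{11}(k+1),\\
m_{(k,2,2)}&=b_{22}(k)-b_{21}(k+1)+b_{11}(k+2),\\
m_{(k,3,1)}&=b_{31}(k)-b_3(k+1)-b_{21}(k+1)+b_2(k+2).
\end{align*}
The formulas follow by substitution.
\end{proof}

\section{Sub-Riemannian model spaces}\label{sec:models}

\subsection{Isometries and Model Ideals}
We need two facts about a model space $(M,H,g)$, see \cite{CL}, \cite[Section 3]{Gro} and \cite[Section 3]{BG}. First, isometries are smooth, and $\Isom(M)$ is a Lie group acting simply transitively on the orthonormal frames of $H$. Second, its Lie algebra $\mathfrak g$ has a unique subspace $\mathfrak p$ that is stable under the isotropy group at $x$ and projects isomorphically onto $H_x$. This subspace corresponds to the canonical partial connection.

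Put $L_0=\so(V)$, $\hat L=L_0\ltimes L$ and $L_{\leq j}=L_0\oplus\dots\oplus L_j$.

\begin{definition}
A model ideal is an invariant ideal $I\subseteq\hat L$ of finite codimension such that $I\cap L_{\leq1}=0$.
\end{definition}

The next proposition restates the Lie algebraic approach of \cite{Gro,BG}.

\begin{proposition}\label{prop:ideal}
Isometry classes of model spaces of rank $n\geq 2$ correspond bijectively to model ideals. The space belonging to $I$ has isometry algebra $\hat L/I$, and the Lie algebra of its nilpotentization is $\bigoplus_{j\geq1}(L_{\leq j}+I)/(L_{\leq j-1}+I)$.
\end{proposition}
\begin{proof}
A frame at $x\in M$ identifies the isotropy group with $\Ort(n)$ and $\mathfrak p$ with $V$. This gives an equivariant homomorphism $\hat L\to\mathfrak g$. The pullback of $H$ to $\Isom(M)$ is the left-invariant distribution defined by $L_{\leq1}$. Hence the image of $L_{\leq j}$ projects onto the span of the brackets of length at most $j$ of horizontal vector fields. It follows that the homomorphism is onto and that the nilpotentization is as stated. The kernel $I$ is a model ideal. It does not depend on the frame, since any two frames are related by an isometry.

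Conversely, let $I$ be a model ideal. Let $G$ be the simply connected group with Lie algebra $\hat L/I$, and let $K$ be the connected subgroup belonging to $L_0$. If $n\geq3$, then $K$ is compact. If $n=2$ and $K$ were not closed, its closure would be a torus of dimension at least two. Since $\Ad(K)$ is a circle, $G$ would contain a central circle, which is impossible in a simply connected Lie group. So $G/K$ is a simply connected manifold, and $V$ defines a $G$-invariant bracket-generating structure on it. Each element of $\Ort(n)$ integrates to an automorphism of $G$ preserving $K$, and thus to an isometry. Hence $G/K$ is a model space. The algebra $\hat L/I$ acts effectively, so it is the isometry algebra by dimension. The two constructions are mutually inverse, because a simply connected homogeneous space of $G$ has connected isotropy.
\end{proof}

Graded model ideals give the model spaces that are Carnot groups. Every model ideal is stable under $-1\in\Ort(n)$, so it is the sum of its even and odd parts.

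\subsection{Free Nilpotentization and Equivariant Maps}\label{sec:free}
The nilpotentization is $\sfF[n,r]$ if and only if $\hat L=L_{\leq r}\oplus I$. Assume this, identify $\mathfrak g$ with $L_{\leq r}$, and write
\[\pi=\pi_0+\dots+\pi_r:\hat L\longrightarrow L_0\oplus\dots\oplus L_r,\qquad\bar\pi=\pi-\pi_0,\]
for the projection along $I$. It is equivariant, preserves the parity of the degree, and satisfies $\pi[v,u]=\pi[v,\pi u]$. By induction on the degree, $\pi$ is determined by its restriction to $L_{r+1}$. This restriction is what we call the \emph{structure constants}. It lies in $\Hom(L_{r+1},L_{\leq r})$, which has dimension at most $n^{2r+2}$, and it vanishes if and only if the space is $\sfF[n,r]$.

\begin{lemma}\label{lem:Pi}
Let $r\geq2$ and $N\equiv r\pmod 2$. There is a unique linear map
\[\Pi:D_N\longrightarrow D_2\oplus\dots\oplus D_r\qquad\text{with}\qquad\partial_\xi\Pi=\bar\pi\,\partial_\xi\quad\text{for all }\xi\in V^*.\]
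It is equivariant, and it is the identity if $N\leq r$. If $y$ is a unit vector and $u\in L_{N-1}(y^\perp)$, then $\Pi(y,u)$ is the only element $T$ that is odd in $y$ and satisfies $\partial_yT=\bar\pi u$.
\end{lemma}
\begin{proof}
For $u\in L_{N-1}$, parity gives $\pi u\in L_{\leq r-1}$. Hence $\pi[v,u]=[v,\pi u]$ for $v\in V$, where the last bracket is taken in $\hat L$. So $\sum[v_i,u_i]=0$ implies $\sum[v_i,\pi_ju_i]=0$ for each $j$, and \eqref{eq:exact} gives $\Pi$. The last claim follows from \eqref{eq:euler} and equivariance under the reflection in $y$.
\end{proof}

We denote the $D_r$-component of $\Pi$ by $\Phi$, so that $\partial_\xi\Phi=\pi_{r-1}\partial_\xi$.

\begin{lemma}\label{lem:contraction}
Let $S_\nu V$ be a summand of $D_{r+2}$ with $\ell(\nu)<n$. The following holds on this summand, for any orthonormal basis.
\begin{enumerate}[\rm (a)]
\item We have $\Phi=\sum_i\Phi_i$, where $\Phi_i$ lowers the degree in $e_i$ by two and preserves the other degrees.
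\item If $S_\nu V$ does not occur in $S^2V\otimes D_r$, then $\Phi=0$.
\item If $\Phi$ kills a nonzero weight vector of degree $\nu_1$ in $e_1$, then $\Phi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the $\GL(V)$-module of linear maps $S_\nu V\to D_r$ that send $S_\nu E$ into $D_r(E)$ for every hyperplane $E$. By \eqref{eq:euler}, the kernel of $\partial_\xi$ is $D(\ker\xi)$, so $\Phi\in\mathcal H$. Consider a highest weight vector of $\mathcal H$, of weight $\alpha_1\geq\dots\geq\alpha_n$, where $\sum\alpha_i=-2$. It commutes with the raising operators, so it is nonzero on the lowest weight vector of $S_\nu V$. That vector lies in $S_\nu(e_1^\perp)$, and therefore $\alpha_1=0$. Thus $\mathcal H$ is a sum of copies of $S^2V^*$ and $\wedge^2V^*$.

Since $\Phi$ is $\Ort(n)$-invariant, there is a $\GL(V)$-equivariant linear map $q\mapsto\Phi_q$ from $S^2V^*$ to $\mathcal H$ that sends the inner product to $\Phi$. This gives (b). It also gives (a), with $\Phi_i$ the image of $\langle e_i,\cdot\rangle^2$. The map $\Phi_1$ commutes with $\GL(e_1^\perp)$ and with the derivations $e_1\mapsto e_j$, $j\geq2$. The part of $S_\nu V$ of degree $\nu_1$ in $e_1$ is irreducible under this group, and generates $S_\nu V$ under these derivations. In (c) we therefore have $\Phi_1=0$. As $S^2V^*$ is irreducible, $\Phi_q=0$ for all $q$.
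\end{proof}

\section{Model spaces of step three}\label{sec:three}

As a representation of $\Ort(n)$, the space $L_2$ is irreducible, while
\[L_3=V'\oplus U,\qquad V'=\Big\{\sum_i[e_i,[e_i,v]]:v\in V\Big\}.\]
The traceless part $U$ is zero for $n=2$. For $n\geq3$ it is irreducible and not isomorphic to $V'$. The Carnot model spaces of step three and rank $n\geq3$ are therefore $\sfF[n,3]$, its quotient $\mathsf C_{n,3}$ by $U$, and its quotient $\mathsf A_{n,3}$ by $V'$. We use the following known results.

\begin{theorem}\label{th:known}
\begin{enumerate}[\rm (a)]
\item \textup{\cite[Theorem 6.1]{Gro}} For $n\geq2$, the model spaces with nilpotentization $\mathsf C_{n,3}$ form a family $\mathsf C_{n,3}(a_1,a_2)$, $(a_1,a_2)\in\R^2$, of pairwise non-isometric spaces. Here $\mathsf C_{2,3}=\sfF[2,3]$.
\item \textup{\cite[Theorem 7.1]{BG}} The group $\sfF[3,3]$ is rigid.
\end{enumerate}
\end{theorem}

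Together with these, the next result gives Theorem~\ref{th:main}~(a) and the case $r=3$ of Theorem~\ref{th:main}~(b).

\begin{theorem}
For $n\geq4$, a model space with nilpotentization $\mathsf A_{n,3}$ or $\sfF[n,3]$ is isometric to its nilpotentization.
\end{theorem}
\begin{proof}
Let $I$ be the model ideal. By assumption, the even part of $\hat L/I$ is $L_0\oplus L_2$, and $I\cap L_{\leq3}\subseteq V\oplus V'$. Let $E\subset V$ have dimension three. Then $I_E=I\cap(\so(E)\ltimes L(E))$ is a model ideal of rank three.

The image of $L_4(E)$ in $L_0\oplus L_2$ is fixed by $\Ort(E^\perp)$, so it lies in $\so(E)\oplus L_2(E)$. Thus $I_E$ defines a space of step at most three. Since $E\neq V$, every nonzero element of $V'$ involves a vector of $E^\perp$, that is, $L_3(E)\cap V'=0$. Hence $I_E\cap L_{\leq3}=0$, and the nilpotentization belonging to $I_E$ is $\sfF[3,3]$. By Theorem~\ref{th:known}~(b), $L_4(E)\subseteq I$.

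The partitions in $L_4$ have at most three rows, so the subspaces $L_4(E)$ span $L_4$. Therefore $L_j\subseteq I$ for $j\geq4$. If $v+u\in I$ with $v\in V$ and $u\in V'$, it follows that $[V,v]\subseteq I$, so $v=0$. Hence $I$ is graded.
\end{proof}

\section{Model spaces with nilpotentization $\sfF[n,r]$ for $r>\min\{n,5\}$}\label{sec:exist}

The spheres and the step two spaces of \cite{Gro} show that $\sfF[n,1]$ and $\sfF[n,2]$ are not rigid. The remaining existence statements of Theorem~\ref{th:main} are contained in the following result.

\begin{theorem}\label{th:exist}
If $n\geq2$, $r\geq4$ and $r>\min\{n,5\}$, then $\sfF[n,r]$ is not rigid. For fixed $n$ and large $r$, the structure constants of the model spaces with this nilpotentization include a linear space of dimension at least $n^{2r}/r^{C(n)}$.
\end{theorem}

The proof occupies this section. The examples are nilpotent Lie groups for $r\geq5$, and non-solvable Lie groups for $r=4$.

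\subsection{Nilpotent Model Spaces}
Call an equivariant map $\phi:L_{r+1}\to L_{r-1}$ \emph{admissible} if there is a linear map $F:D_{r+2}\to D_r$ with $\phi\,\partial_\xi=\partial_\xi F$ for all $\xi$.

\begin{lemma}\label{lem:construct}
Let $r\geq3$. Suppose that $\phi$ is admissible, takes values in $W\subseteq L_{r-1}$, and vanishes on $[V,[V,W]]$. Then there is a model space with nilpotentization $\sfF[n,r]$ and structure constants $\phi$.
\end{lemma}
\begin{proof}
By \eqref{eq:exact}, there is an equivariant map $\psi:L_{r+2}\to L_r$ with $\psi[v,u]=[v,\phi u]$. Put
\[I=\{u-\phi u:u\in L_{r+1}\}\oplus\{w-\psi w:w\in L_{r+2}\}\oplus\bigoplus_{j\geq r+3}L_j.\]
This is an invariant complement to $L_{\leq r}$. For $v\in V$, we have $[v,u-\phi u]=[v,u]-\psi[v,u]\in I$. Also $[v,w]\in I$ and $[v,\psi w]\in[V,[V,W]]\subseteq\ker\phi\subseteq I$. Hence $I$ is a model ideal.
\end{proof}

\begin{lemma}\label{lem:stable}
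Let $\lambda$ be a partition of $r\geq3$ with $\ell(\lambda)\leq n$, having $k$ removable boxes outside the first row. Let $\nu=(\lambda_1+2,\lambda_2,\lambda_3,\dots)$ and $1\leq a\leq m_\lambda$. Then there is a linear space of dimension at least $a(m_\nu-ka)$ consisting of maps as in Lemma~\ref{lem:construct}.
\end{lemma}
\begin{proof}
Choose $a$ of the summands $S_\lambda$ of the functor $D_r$, and write their sum as $A\otimes S_\lambda$. Let $W=A\otimes S'_\lambda\subseteq L_{r-1}$ be the corresponding part of \eqref{eq:prime}. Suppose that $\mu$ is obtained by removing a box from $\lambda$. If the box is in the first row, then $\nu/\mu$ is a row of three boxes, and $S_\nu$ does not occur in $S_{21}\otimes S_\mu$. Otherwise, $\nu/\mu$ consists of a row of two boxes and a separate box, and $S_\nu$ occurs once. So $S_\nu$ has multiplicity at most $ka$ in the subfunctor $(L_3,W)$ of $D_{r+2}$. Hence $D_{r+2}/(L_3,W)$ has a quotient $B\otimes S_\nu$ with $\dim B\geq m_\nu-ka$.

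Each $\theta\in\Hom(B,A)$, together with the Pieri inclusion $S_\nu\to S^2\otimes S_\lambda$, now defines a natural transformation
\[D_{r+2}\longrightarrow B\otimes S_\nu\longrightarrow S^2\otimes(A\otimes S_\lambda).\]
Evaluate it on $V\oplus\R y$, and contract the factor $S^2$ with the inner product of $V$, extended so that $y$ spans its radical. The resulting map $F$ commutes with $\Ort(n)$, with the scalings of $y$, and with the derivations $v\mapsto\xi(v)y$, since all of these preserve the extended form. Consequently, $F(y,u)=(y,\phi u)$ defines an admissible map $\phi$ with values in $W$. It vanishes on $[V,[V,W]]$, because $(y,[v,[v',w]])=([[y,v],v'],w)$.

It remains to see that $\theta\mapsto\phi$ is injective. If $\theta\neq0$, the transformation is nonzero on $V$, as $S_\nu V\neq0$. The forms in $S^2V^*$ with which it contracts to zero make up a proper $\GL(V)$-submodule, which must be zero. So $F\neq0$ on $D_{r+2}(V)$, and $\phi\neq0$ by \eqref{eq:exact}.
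\end{proof}

\begin{lemma}\label{lem:low}
The groups $\sfF[4,5]$, $\sfF[3,5]$ and $\sfF[2,r]$, $r\geq5$, are not rigid.
\end{lemma}
\begin{proof}
There are two kinds of admissible maps supported on a single summand $S'_\nu V$ of $L_{r+1}$.
\begin{enumerate}[\rm (A)]
\item If $\ell(\nu)=n$, then by Lemma~\ref{lem:onto} any equivariant $F:S_\nu V\to D_r$ defines one, through $\phi(\partial_\xi T)=\partial_\xi FT$.
\item If $\ell(\nu)=n+1$, then $S_\nu V=0$, so any equivariant map on $S'_\nu V$ is admissible.
\end{enumerate}
All partitions used below occur in $D$ by \eqref{eq:list} and Lemma~\ref{lem:mult}. In each case we find a nonzero map as in Lemma~\ref{lem:construct}.

Let $(n,r)=(4,5)$. Then $S'_{22111}V=S_{2211}V=\det\otimes\wedge^2V$, which is isomorphic to $\wedge^2V$ under $\Ort(4)$ through the Hodge star. Map it onto the copy $W$ of $\wedge^2V$ in $S_{31}V\subset L_4$. This map is of kind (B). It vanishes on $[V,[V,W]]$, as $S_{2211}$ does not occur in $V\otimes V\otimes S_{31}V$.

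Let $n=2$ and let $r$ be odd. Take for $W$ the line in $S_{(r-2,1)}V=\det\otimes S^{r-3}V\subseteq L_{r-1}$ on which $\Ort(2)$ acts by $\det$. For $\nu=(r,1,1)$ and $\nu=(r-2,3,1)$, the spaces $S'_\nu V$ are $\det\otimes S^{r-1}V$ and $\det^3\otimes S^{r-5}V$. They give two independent maps to $W$ of kind (B). Since $V\otimes V\otimes W$ contains $W$ once, vanishing on $[V,[V,W]]$ is at most one linear condition.

In the other cases, $D_r$ contains an invariant line $\R T$ with a character $\chi$. For $n=2$ and even $r$, it lies in $S_{(r-2,2)}V$ and $\chi=1$. For $(n,r)=(3,5)$, it lies in $S_{311}V=\det\otimes S^2V$ and $\chi=\det$. Put $W=\{\partial_\xi T:\xi\in V^*\}\simeq\chi\otimes V$. The following summands give three independent admissible maps to $W$.
\[
\begin{array}{l|l|l}
&\text{(A): $S_\nu V$ contains $\chi$}&\text{(B): $S'_\nu V$ contains $\chi\otimes V$}\\ \hline
n=2&\nu=(r,2)&\nu=(r-1,2,1),\ (r-2,3,1)\\
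n=3&\nu=(5,1,1),\ (3,3,1)&\nu=(3,2,1,1)
\end{array}
\]
As $\sum[e_i,\partial_{e_i}T]=0$, the space $[V,W]$ is a quotient of $\chi\otimes(\wedge^2V\oplus S^2_0V)$, where $S^2_0V$ is the traceless part of $S^2V$. Hence $V\otimes[V,W]$ contains $W$ at most twice, and vanishing on $[V,[V,W]]$ amounts to at most two linear conditions.
\end{proof}

\subsection{Two Examples of Step Four}

\begin{lemma}\label{lem:sporadic}
The groups $\sfF[2,4]$ and $\sfF[3,4]$ are not rigid.
\end{lemma}
\begin{proof}
These groups have dimensions $8$ and $32$. It suffices to find a non-nilpotent Lie algebra $\mathfrak m$ of the same dimension, with an action of $\Ort(n)$ by automorphisms, and an equivariant map $V\to\mathfrak m$ whose brackets of length at most four span $\mathfrak m$. The kernel of $L\to\mathfrak m$ is then the required model ideal.

For $n=2$, take $\mathfrak m=\mathfrak{su}(3)$ and $V=\mathbb C$. In terms of matrix units, let $e=E_{12}+2E_{23}$ and map $z\mapsto ze-\bar ze^t$. The action of $\Ort(2)$ is generated by complex conjugation and by conjugation with $\operatorname{diag}(\zeta,1,\bar\zeta)$, $|\zeta|=1$. We may check the spanning property over $\mathbb C$. Since $[[e,e^t],e]=-2E_{12}+14E_{23}$, the brackets of lengths one and three span $E_{12}$, $E_{23}$ and their transposes. Bracketing these with $e$ and $e^t$ gives $E_{13}$, $E_{31}$ and the traceless diagonal matrices.

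For $n=3$, let $V=\operatorname{Im}\mathbb H$. Let $P\simeq\mathbb H^2$ be the quotient of the left $\mathbb H$-module $\mathbb H\otimes V$ by the submodule generated by $i\otimes i+j\otimes j+k\otimes k$, and let $\hat v\in P$ be the class of $1\otimes v$. Multiplying the defining relation by $i$, $j$ and $k$ gives
\begin{equation}\label{eq:quat}
v\hat w-w\hat v=-\widehat{v\times w},\qquad v,w\in V.
\end{equation}
So $P$ is spanned over $\R$ by the elements $\hat v$ and $v\hat v$. The alternating forms on $P$ that are preserved by the unit quaternions form a space of dimension $\dim\mathfrak{sp}(2)=10$. Let $Z$ be its dual, and let $\beta:\wedge^2P\to Z$ be evaluation. Let $\mathfrak q=\operatorname{Im}\mathbb H\ltimes P$, with $P$ abelian, and extend $\beta$ by zero to a cocycle on $\mathfrak q$.

Define $\mathfrak m$ as the central extension of $\mathfrak q\oplus\mathfrak q$ by $Z$, using $\beta$ on both summands. It has dimension $32$. With $a^\pm=(a,\pm a)$, its brackets are
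\[[a^\epsilon,b^\delta]=[a,b]^{\epsilon\delta}+(1+\epsilon\delta)\beta(a,b).\]
The group $\SO(3)=\operatorname{Aut}(\mathbb H)$ acts naturally. We let $-1\in\Ort(3)$ exchange the summands and fix $Z$. The map $v\mapsto X_v=(v+\hat v)^-$ is then equivariant.

By \eqref{eq:quat}, the brackets of length two are the elements $(2u-\hat u)^+$, $u\in V$, modulo $Z$. Those of length three are
\[[X_v,(2u-\hat u)^+]=(4v\times u-v\hat u-2u\hat v)^-.\]
Taking $u=v$ gives $(v\hat v)^-$, and antisymmetrizing gives $(8w-\hat w)^-$ with $w=v\times u$. Together with the $X_w$, these span $\mathfrak q^-$.

It remains to show that the brackets $[X_v,\mathfrak q^-]$ span $\mathfrak q^+\oplus Z$. This is clear modulo $P^+\oplus Z$. For $p\in P$ we have $[X_v,p^-]=(vp)^++2\beta(\hat v,p)$. A functional on $P^+\oplus Z$ killing these elements is given by $\lambda\in P^*$ and $\Omega\in Z^*$ with $\Omega(\hat v,p)=\lambda(vp)$. Summing over $v=i,j,k$, we get
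\[0=\sum\Omega(v\hat v,p)=-\sum\Omega(\hat v,vp)=3\lambda(p).\]
Thus $\lambda=0$. The kernel of $\Omega$ is then an $\mathbb H$-submodule containing every $\hat v$, so $\Omega=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}
Lemmas~\ref{lem:low} and \ref{lem:sporadic} cover the cases with $n=2$ or $r\leq5$. For $n\geq3$ and $r\geq6$ we apply Lemma~\ref{lem:stable} with $a=1$. By Lemma~\ref{lem:mult}, the numbers $m_{(j,2,2)}$ for $j=2,\dots,7$ are $1,0,2,1,4,2$, and $m_{(j+2,2,2)}\geq m_{(j,2,2)}$. For $r\neq7$ we can therefore take $\lambda=(r-4,2,2)$, which has $m_\lambda\geq1$, $k=1$ and $m_\nu\geq2$. For $r=7$ we take $\lambda=(3,3,1)$, which has $m_\lambda=1$, $k=2$ and $m_\nu=3$.

Now fix $n\geq2$, and let $f^\nu$ be the number of standard tableaux of shape $\nu$. The coefficient of a Schur polynomial in a symmetric polynomial in $n$ variables is a signed sum of distinct monomial coefficients. So \eqref{eq:char} and \eqref{eq:exact} give
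\[m_\nu=\frac{f^\nu}{N(N-1)}+O(n^{N/2}),\qquad|\nu|=N,\quad\ell(\nu)\leq n.\]
In the identity $n^r=\sum_\lambda f^\lambda\dim S_\lambda V$, the number of nonzero terms and the dimensions $\dim S_\lambda V$ are bounded by polynomials in $r$. Hence some $\lambda$ with $\ell(\lambda)\leq n$ has $f^\lambda\geq n^r/r^{O(1)}$. For $\nu$ as in Lemma~\ref{lem:stable} we have $f^\nu\geq f^\lambda$, so $m=\min\{m_\lambda,m_\nu\}\geq n^r/r^{O(1)}$ for large $r$. Since $k<n$, the choice $a=\lfloor m/(2n)\rfloor$ gives $a(m_\nu-ka)\geq n^{2r}/r^{O(1)}$. \qed

\section{Model spaces with nilpotentization $\sfF[n,4]$ and $\sfF[n,5]$}\label{sec:rigid}

The following result completes the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:rigid}
If $r\in\{4,5\}$ and $n\geq r$, then $\sfF[n,r]$ is rigid.
\end{theorem}

Throughout the section we fix a model space with this nilpotentization and use the notation of Section~\ref{sec:free}. The method is to compute $\Pi$ on a tree from two different roots and to compare the answers.

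Lemma~\ref{lem:contraction} applies to all summands of $D_6$ and $D_7$ in \eqref{eq:list}, except to the last one when $n=r$. For $n>r$, part (b) of that lemma shows that $\Phi$ vanishes on the last summand. The same is true for $n=r=4$. Indeed, $S_{3111}V=\det\oplus(\det\otimes S^2_0V)$ has no $\Ort(4)$-component in common with $D_4=S_{22}V$, which consists of the scalars, $S^2_0V$ and the Weyl tensors. The summand $S_{22111}V$ for $n=r=5$ is dealt with at the very end.

\subsection{Vanishing on Multilinear Elements}

\begin{lemma}\label{lem:square}
Let $T$ be multilinear in $y_0,\dots,y_d$, with $1\leq d\leq r-2$, and of degree congruent to $r$ modulo two.
\begin{enumerate}[\rm (a)]
\item If $T$ has degree $r+2$, then $\Pi T$ is multilinear.
\item If $d\geq2$ and $\Pi T$ is multilinear, then $\Pi(t_i^2T)=\Pi(t_i^2\,\Pi T)$ for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $T$ has degree at least three in $x$, so it has no component in $S_{22111}V$. Thus $\Phi T$ is multilinear by Lemma~\ref{lem:contraction}~(a) and the remarks above. The other component of $\Pi T$ has degree $r-2\leq3$. It is odd in each $y_i$ and even in each basis vector different from $x$ and the $y_i$, so it is multilinear too.

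In (b), we may take $i=0$. Write $T=(y_0,u)$, so that $\Pi T=(y_0,\bar\pi u)$ and $t_0^2T=(y_0,\ad_x^2u)$. The element $\pi_0u$ is odd in $y_1$ and $y_2$. It is therefore a multiple of $y_1\wedge y_2$ and commutes with $x$. Hence $\bar\pi(\ad_x^2u)=\bar\pi(\ad_x^2\bar\pi u)$, and Lemma~\ref{lem:Pi} gives the claim.
\end{proof}

\begin{lemma}\label{lem:three}
The map $\Pi$ kills the elements of degrees $r+2$ and $r+4$ that are multilinear in $y_0,y_1,y_2$. Moreover, $\pi(\ad_x^ry)=0$ for all $x,y\in V$.
\end{lemma}
\begin{proof}
We abbreviate $f(t_0,t_1,t_2)\,(y_0,[y_1,y_2])$ to $f$, and put $s_i=t_i^2$. The map $\Pi$ commutes with permutations of the variables. By Lemma~\ref{lem:square}~(a), there are constants $A,B$ with
\[\Pi(y_0,\ad_x^ry_2)=A\,(y_0,\ad_x^{r-2}y_2)+B\,(y_0,\ad_x^{r-4}y_2).\]
Acting with $x\wedge y_1\in\so(V)$, we obtain
\begin{equation}\label{eq:rot}
\Pi h_{r-1}=Ah_{r-3}+Bh_{r-5},\qquad h_k=\sum_{i+j=k}(-t_0)^it_2^j,\quad h_{-1}=0.
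\end{equation}
We first show that $\Pi$ kills all polynomials of degree $r-1$.

Let $r=4$. Put $p=s_0+s_1+s_2$ and $\Delta=(t_0-t_1)(t_0-t_2)(t_1-t_2)$. The cubics are spanned by $t_0t_1t_2$, $\Delta$ and the products $pl$ with $l$ linear. By symmetry, $\Pi$ kills the first two, and $\Pi(pl)=6\tau l$ for some $\tau\in\R$. We have
\[s_0t_0=\tfrac12pt_0+t_0t_1t_2,\qquad s_0(t_1-t_2)=\tfrac16p(t_1-t_2)+\tfrac13\Delta.\]
So the operator $l\mapsto\Pi(s_il)$ equals $\tau(2+\sigma_i)$, where $\sigma_i$ is the transposition fixing $t_i$. These three operators commute by Lemma~\ref{lem:square}~(b), while the transpositions do not. Hence $\tau=0$.

Let $r=5$. The $s_i$ form a basis of the quadratics. By symmetry,
\[\Pi(s_0^2)=as_0+b(s_1+s_2)+e',\qquad\Pi(s_1s_2)=cs_0+d(s_1+s_2)+e,\]
and likewise for permuted indices. The identity $\sum s_i^2=2\sum_{i<j}s_is_j$ gives $a=2c+4d-2b$ and $e'=2e$. Furthermore,
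\[2h_2=3(s_0+s_2)-s_1,\qquad2h_4=3(s_0^2+s_2^2)+4s_0s_2-s_1(s_0+s_2).\]
So \eqref{eq:rot} yields $3a+3b-c+3d=3A$ and $6b+4c-2d=-A$. Eliminating $A$ and $a$, we get
\begin{equation}\label{eq:line}
15b+17c+9d=0.
\end{equation}
By Lemma~\ref{lem:square}~(b), $\Pi(s_1\Pi(s_0^2))=\Pi(s_0\Pi(s_0s_1))$. The coefficients of $s_0$, $s_1$ and $s_2$ in this identity give
\[e=b^2+bc-cd-d^2,\qquad a(b+d)+2e=c^2+d^2,\qquad ac+b^2=2cd.\]
After eliminating $a$ and $e$, we are left with
\[d^2+2bd+4bc-c^2=0,\qquad b^2-2bc+2c^2+2cd=0.\]
These equations and \eqref{eq:line} are homogeneous, so if $c\neq0$ we may normalize to $c=1$. Then $d=b-1-b^2/2$, and the first equation becomes $b^2(b-4)^2=0$. Thus $(b,d)$ is $(0,-1)$ or $(4,-5)$, and neither satisfies \eqref{eq:line}. Hence $c=0$, which forces $b=d=0$ and then $a=e=e'=0$.

In both cases, Lemma~\ref{lem:square}~(b) now shows that $\Pi$ also kills the polynomials of degree $r+1$, and \eqref{eq:rot} shows that $A=0$. By equivariance,
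\[\pi(\ad_x^ry_1)=B\ad_x^{r-4}y_1+B'\,x\wedge y_1\]
for some $B'\in\R$. Take the bracket with $[x,y_2]$. Since $\Pi(t_1^rt_2)=0$, we find
\[0=B\,[\ad_x^{r-4}y_1,[x,y_2]]+B'\,[y_1,y_2]\]
in $L$. So $B=B'=0$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:four}
Let $r=5$. Then $\Pi$ kills the elements of degree seven that are multilinear in $y_0,\dots,y_3$.
\end{lemma}
\begin{proof}
The space $\mathcal T_3$ is spanned by
\[m_1=([y_0,y_1],[y_2,y_3]),\quad m_2=([y_0,y_2],[y_3,y_1]),\quad m_3=([y_0,y_3],[y_1,y_2]),\]
with $m_1+m_2+m_3=0$. We begin by showing that $\Pi$ vanishes in degree nine.

Let $f(t_2,t_3)$ be a quartic, and write $fm_1=([y_0,y_1],u)$ with $u\in L_6$. By Lemma~\ref{lem:three}, $\pi u=\pi_0u$. This is a multiple of $y_2\wedge y_3$, so it commutes with $x$ and $y_1$. Taking $y_0$ as the root, we see that $\Pi$ kills $t_0fm_1$ and $t_1fm_1$, and thus $(t_2+t_3)fm_1$. It also kills $t_2^5m_1$, because $\pi(\ad_x^5y_2)=0$. So it kills every quintic multiple of $m_1$ of degree at most one in $(t_0,t_1)$.

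For a linear functional $\lambda$ on $D$, consider the quintic polynomials
\[F_k(z)=\lambda\Pi\big((z_0t_0+\dots+z_3t_3)^5m_k\big),\qquad k=1,2,3.\]
They depend only on the differences of the $z_i$, and their sum is zero. We have shown that $F_1$ vanishes to second order where $z_0=z_1$. By symmetry, $F_k=p_k^2l_k$ with $l_k$ linear and
\[p_1=(z_0-z_1)(z_2-z_3),\quad p_2=(z_0-z_2)(z_3-z_1),\quad p_3=(z_0-z_3)(z_1-z_2).\]
As $p_1+p_2+p_3=0$, the form $l_2+l_3$ vanishes on both hyperplanes of $\{p_1=0\}$, so it is zero. The same holds for $l_1+l_2$ and $l_1+l_3$. Hence all $F_k$ vanish, and $\Pi$ is zero in degree nine.

We turn to degree seven. Put $w_k=(t_0+t_k)/2$, so that $t_0=w_1+w_2+w_3$. The Klein four-group of permutations of the $y_i$ fixes $\mathcal T_3$, and acts on $w_1,w_2,w_3$ by its three nontrivial characters. By Lemma~\ref{lem:square}~(a), the image under $\Pi$ of the elements of degree seven is therefore of the form $\bigoplus_kw_kN_k$ with $N_k\subseteq\mathcal T_3$. Moreover,
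\[\Pi(w_1w_k^2m)=w_1R_km,\qquad m\in\mathcal T_3,\]
for endomorphisms $R_1,R_2,R_3$ of $\mathcal T_3$ whose images span $N_1$. A cyclic permutation of $y_1,y_2,y_3$ permutes the $w_k$, $m_k$ and $N_k$ cyclically, so it is enough to prove that $N_1=0$. The transposition $s$ of $y_2$ and $y_3$ preserves $N_1$ and satisfies
\[sm_1=-m_1,\qquad sm_2=-m_3,\qquad sR_1s=R_1,\qquad sR_2s=R_3.\]
The span of the $t_i^2$ contains $w_1^2+w_2^2+w_3^2$ and $w_1w_2$. Lemma~\ref{lem:square}~(b) and the vanishing in degree nine thus give
\begin{equation}\label{eq:N}
(R_1+R_2+R_3)N_1=0,\qquad R_2N_2=0.
\end{equation}
Next, $\Pi(\ad_x^4y_0,[y_2,y_3])=0$ by Lemma~\ref{lem:three}. Acting with $x\wedge y_1$ shows that $\Pi$ kills
\[\sum_{i+j=3}(t_0+t_1)^it_0^j\,m_1=(15w_1^3+11w_1^2v+5w_1v^2+v^3)m_1,\qquad v=w_2+w_3.\]
The components of this element with the characters of $w_1$ and $w_2$ are $5w_1(3w_1^2+w_2^2+w_3^2)m_1$ and $w_2(11w_1^2+w_2^2+3w_3^2)m_1$. Exchanging $y_1$ and $y_2$ in the second, we obtain
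\begin{equation}\label{eq:R}
(3R_1+R_2+R_3)m_1=0,\qquad(R_1+11R_2+3R_3)m_2=0.
\end{equation}

Suppose that $m_1\in N_1$, so that $m_2\in N_2$. Then \eqref{eq:N} and \eqref{eq:R} give $R_1m_1=0$, $(R_2+R_3)m_1=0$ and $R_2m_2=0$. Let $\lambda$ be the functional on $\mathcal T_3$ with $\lambda s=-\lambda$ and $\lambda m_1=1$. We have $\lambda R_3m_1=\lambda R_2m_1$, so both vanish. Hence $\lambda R_2=0$ and $\lambda R_3=0$. Also $\lambda R_1$ is a multiple of $\lambda$ that kills $m_1$, so it is zero. Thus $\lambda N_1=0$, a contradiction.

Consequently, $N_1$ lies in the line $\R(m_2-m_3)$ fixed by $s$. Then $R_1=R_1s$ and $R_3=R_2s$. Suppose that $N_1\neq0$. By \eqref{eq:N}, $R_2m_1$ and $R_2m_3$ have a common value $\rho$. So $R_2m_2=-2\rho$ and $R_3m_2=-\rho$. The sum $R_1+R_2+R_3$ is unchanged by composition with $s$ and kills $m_2-m_3$, so it is zero. Hence $R_1m_2=3\rho$, and the second equation in \eqref{eq:R} reads $-22\rho=0$. Thus all $R_k$ vanish, which is again a contradiction.
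\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid} in Step Four}
The element $(y_0,\ad_x^4y_1)$ is a nonzero weight vector of $S_{42}V$. By Lemmas~\ref{lem:three} and \ref{lem:contraction}~(c), $\Phi$ vanishes on $S_{42}V$. So the restriction of $\Phi$ to $D_6$ factors through $S_{222}V$.

Let $a,b,y_0,y_1$ be orthonormal, and put $E=\spn\{a,b\}$. Let $\mathcal A$ be the even part of the tensor algebra of $E$, and let $\omega=aa+bb\in\mathcal A$. The set $J$ of all $c\in\mathcal A$ with $\pi(c\cdot y_1)=0$ is a left ideal, with complement $\R\oplus E^{\otimes2}$. By Lemma~\ref{lem:Pi}, $c\in J$ if and only if $\Pi(y_0,c\cdot y_1)=0$. Exchanging $y_0$ and $y_1$ reverses the words in $c$. Thus $J$ is stable under reversal, and so it is a two-sided ideal.

The part of $S_{222}(E\oplus\R y_0\oplus\R y_1)$ that is linear in $y_0$ and in $y_1$ is a line $\R T_0$, on which $\GL(E)$ acts by $\det^2$. For $c\in E^{\otimes4}$, let $R(c)T_0$ be the component of $(y_0,c\cdot y_1)$ in this line. By Lemma~\ref{lem:contraction}~(a) and $\Ort(E)$-invariance, $\Phi T_0=\sigma(y_0,\omega\cdot y_1)$ for some $\sigma\in\R$. In $\mathcal A/J$ we therefore have
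\[XY=\sigma R(XY)\,\omega+R'(XY),\qquad X,Y\in E^{\otimes2},\]
where the functional $R'$ is given by $\pi_1(c\cdot y_1)=R'(c)y_1$.

Associativity gives $R'(XY)Z\equiv R'(YZ)X$ modulo $\omega$, for $X,Y,Z\in E^{\otimes 2}$. Choosing $Z$ outside the span of $X$ and $\omega$, we get $R'=0$. Next take $X=Y=aa$ and $Z=bb$. Since $R(aaaa)=0$, associativity gives $\sigma^2R(aabb)^2=0$.

We claim that $R(aabb)\neq0$. Substitute $y_0$ for $y_1$, and let $E'=E\oplus\R y_0$. As $(L_3,L_3)$ spans $D_6$, the projection of $D_6(E')$ to the line $S_{222}E'$ defines a nonzero $\SL(E')$-invariant bilinear form on $L_3(E')$. This module is the adjoint representation, and $\ad_a^2y_0$ and $\ad_b^2y_0$ are root vectors for opposite roots. They pair nontrivially, which proves the claim.

Hence $\sigma=0$. By Lemma~\ref{lem:contraction}~(c), $\Phi$ vanishes on $D_6$, and by Lemma~\ref{lem:onto}, $\pi_3$ vanishes on $L_5$. Finally, $\pi_1(v_1v_2v_3v_4\cdot v_5)$ is a combination of the fifteen maps $\langle v_i,v_j\rangle\langle v_k,v_l\rangle v_m$. Each coefficient is found by inserting some ordering of $a,a,b,b,y_1$. Every such bracket lies in $E^{\otimes4}\cdot y_1$, so $R'=0$ shows that the coefficients vanish. Thus $\pi(L_5)=0$. \qed

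\subsection{Proof of Theorem~\ref{th:rigid} in Step Five}
Let $\nu$ be one of $511$, $421$, $331$, $3211$. Then $S_\nu V$ contains a nonzero multilinear element of degree $\nu_1$ in $x$. By Lemmas~\ref{lem:three}, \ref{lem:four} and \ref{lem:contraction}~(c), $\Phi$ vanishes on $S_\nu V$. Lemma~\ref{lem:onto} now shows that
\begin{equation}\label{eq:factor}
\pi_4|_{L_6}\text{ factors through the projection to }S'_{22111}V=S_{2211}V\oplus S_{21111}V,
\end{equation}
and that $\pi_4(L_6)=0$ if $n\geq6$. In all cases, $\pi_4$ vanishes on $L_6(E')$ when $\dim E'\leq3$. Two more lemmas are needed.

\begin{lemma}\label{lem:pi2}
If $E\subset V$ is a plane and $y\perp E$, then $\pi_2(E^{\otimes5}\cdot y)=0$.
\end{lemma}
\begin{proof}
By equivariance, there is a linear map $\chi:E^{\otimes5}\to E$ such that $\pi(c\cdot y)\equiv\chi(c)\cdot y$ modulo $L_0$ for all $y\perp E$. Let $y_0,y_1\perp E$ be orthonormal, and let $v_1,\dots,v_7\in E$. We compute $\Phi(y_0,v_1\cdots v_7\cdot y_1)$ by Lemma~\ref{lem:Pi}, first with root $y_0$ and then with root $y_1$. This gives
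\[v_1\otimes v_2\otimes\chi(v_3v_4v_5v_6v_7)=\chi(v_5v_4v_3v_2v_1)\otimes v_6\otimes v_7.\]
If $v_2\notin\R v_6$, both sides must vanish. Since $v_1$ and $v_2$ can be chosen freely, $\chi=0$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
The ideal $\mathfrak m=\pi(L)$ of $\mathfrak g$ is nilpotent.
\end{lemma}
\begin{proof}
Let $\mathfrak r$ be the radical of $\mathfrak g$. If $V\subseteq\mathfrak r$, then $V=[L_0,V]$ lies in the nilpotent ideal $[\mathfrak g,\mathfrak r]$, and we are done. Otherwise, $V$ embeds in the semisimple algebra $\mathfrak s=\mathfrak g/\mathfrak r$. Fix a unit vector $x\in V$. By Lemma~\ref{lem:three}, $\ad_x^6$ kills the generating subspace $L_{\leq1}$ of $\mathfrak g$, so $x$ is a nilpotent element of $\mathfrak s$. The Jacobson--Morozov theorem gives $h\in\mathfrak s$ with $[x,h]=x$. After averaging, we may assume that $h$ is even and fixed by $\Ort(x^\perp)$.

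The group $\Ort(x^\perp)$ has no nonzero fixed vectors in $L_0$, $L_2$ or $L_4(x^\perp)$. Its fixed vectors in $L_4$ therefore have degree two in $x$, and they are the multiples of $\sum_z\ad_x\ad_z^2x$, where $z$ runs over an orthonormal basis of $x^\perp$. It follows that $w=\sum_z\ad_x^2\ad_z^2x$ is a nonzero multiple of $x$ in $\mathfrak s$.

The trilinear map $(y,z,z')\mapsto\pi_2(yxxzz'\cdot x)$ on $x^\perp$ is $\Ort(x^\perp)$-equivariant. It takes values in $[x,x^\perp]$, and is thus a combination of three contractions. Each coefficient is found by inserting an ordering of $a,a,b$, with $a,b\in x^\perp$ orthonormal. So the map vanishes, by Lemma~\ref{lem:pi2} with $E=\spn\{x,a\}$. In particular, $\pi_2[y,w]=0$ for $y\perp x$. Each term of $[y,w]$ involves only three vectors, so $\pi_4[y,w]=0$ as well.

Hence $[y,x]$ lies in the image of $L_0$ in $\mathfrak s$. By irreducibility, so does all of $L_2$. Then $\mathfrak s$ is the image of $L_{\leq1}$, and $h$ is a fixed vector in a quotient of $L_0$. So $h=0$, a contradiction.
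\end{proof}

We can now finish the proof. The ideal $\mathfrak m$ contains $L_1\oplus\dots\oplus L_5$, and no nonzero element of $L_0$ acts nilpotently. So $\pi_0(L_6)=0$. If $\pi_2(L_6)\neq0$, then $\pi_2(L_6)=L_2$, and $L_2$ lies in the fourth term of the lower central series of $\mathfrak m$. This is impossible for a nilpotent algebra generated by $V$ in which $L_2\neq 0$. Thus $\pi=\pi_4$ on $L_6$, and the theorem is proved for $n\geq6$.

Let $n=5$ and suppose that $\pi(L_6)\neq0$. By Lemma~\ref{lem:onto}, $\Phi$ is nonzero on the irreducible $\Ort(5)$-module $S_{22111}V=\det\otimes\wedge^2V$. We complexify, and choose a basis with $\langle v_i,v_j\rangle=\delta_{i+j,6}$ and dual basis $\xi_1,\dots,\xi_5$. Highest weights for $\GL(5)$ and $\SO(5)$ are taken with respect to the upper triangular matrices. Let $T\in S_{22111}V$ correspond to $v_1\wedge v_2$. Then $\Phi T$ is a nonzero $\SO(5)$-highest weight vector of weight $(1,1)$.

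We claim that $\partial_{\xi_5}\Phi T\neq0$. The vector $\Phi T$ is fixed by the group $\SL(2)$ that acts on $\spn\{v_1,v_2\}$ and dually on $\spn\{v_4,v_5\}$. If $\Phi T$ does not involve $v_5$, it therefore does not involve $v_4$ either. Its degrees in $v_1,v_2,v_3$ are then $1,1,3$. The raising operator $v_3\mapsto v_1$, $v_5\mapsto-v_3$ of $\so(5)$ kills $\Phi T$, and acts on it as the derivation $v_3\mapsto v_1$. But this derivation is injective on tensors whose degree in $v_3$ exceeds their degree in $v_1$. This proves the claim.

The element $u=\partial_{\xi_5}T$ is a highest weight vector of $S_{2211}V\subset S'_{22111}V$. By the claim, $\pi u$ is a nonzero $\SO(5)$-highest weight vector of weight $(2,1)$ in $L_4$. Under $\SO(5)$, the highest weights of $S_{31}V$ are $(3,1)$, $(2,0)$, $(1,1)$, and those of $S_{211}V$ are $(2,1)$, $(1,1)$. So $\pi u$ is a nonzero multiple of the highest weight vector $w_0=[[v_1,v_2],[v_1,v_3]]$ of $S_{211}V$.

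Compose the double bracket $V\otimes V\otimes L_4\to L_6$ with the projection to the summand $S_{2211}V$ in \eqref{eq:factor}. This $\GL(5)$-equivariant map is onto, and it vanishes on $V\otimes V\otimes S_{31}V$ by Pieri's rule. The module $V\otimes V\otimes S_{211}V$ is generated by $V\otimes V\otimes w_0$ under lowering operators, and $u$ is not in the image of these operators. Hence some $v_i\otimes v_j\otimes w_0$ is mapped to a nonzero multiple of $u$. The weight of $u$ does not occur in $S_{21111}V$, so \eqref{eq:factor} gives
\[\pi[v_i,[v_j,w_0]]=\kappa w_0,\qquad\kappa\neq0.\]
This contradicts Lemma~\ref{lem:nilpotent}. \qed

\begin{remark}
The second example in Lemma~\ref{lem:sporadic} has a Levi factor $\so(4)$, so in step four the bound $n\geq r$ is needed already for the nilpotency of $\ad_x$ in Lemma~\ref{lem:three}. We do not know for which other pairs $(n,r)$ with $n\geq3$ and $r\geq5$ there is a model space with nilpotentization $\sfF[n,r]$ for which $\pi(L)$ is not nilpotent.
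\end{remark}

\end{document}
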